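\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\renewcommand{\P}{\mathcal P}
\newcommand{\ulam}{\underline\lambda}
\newcommand{\eps}{\varepsilon}

\title{On the payoffs that sustain duopolies\\ in constant sum congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the coalition formation game of Singhal, Kavitha and Nair, in which $n$ Erlang-B service providers pool their servers and compete for a market of fixed size. When coalitions may merge or split, and assess payoffs perfectly, only duopolies can be stable. We determine which duopolies are stable, and with which payoffs, for every market size and every profile of capacities. A duopoly can be sustained by some division of payoffs if and only if the marginal contributions of the members of its larger coalition add up to at least that coalition's worth. A single explicit rule, proportional sharing capped at marginal contributions, sustains every such duopoly, and the stability of any other division is decided by at most $2n$ inequalities. These results rest on a new property of the Erlang loss system: the market share of a duopolist is convex in its capacity up to half of the total, and concave thereafter. We also identify the duopolies that can be sustained at all market sizes, and show that with $N$ servers in total, every duopoly is stable once the market size reaches $N^2/2$. The constant $1/2$ is optimal.

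\medskip\noindent
\textit{Subject Classification:} Games: Cooperative, Queues: Markovian
\end{abstract}

\section{Introduction}

Providers of a congestible service gain from pooling their servers, because one large system absorbs random fluctuations better than several small ones. If the market has a fixed size and customers are free to switch, each such gain comes at the expense of a rival. Singhal, Kavitha and Nair~\cite{SKN} model this situation as a constant sum game between Erlang-B loss systems. They prove that no arrangement survives when arbitrary groups of providers may deviate. When deviations are limited to mergers and splits, the arrangements that survive are duopolies, apart from one exceptional case.

It remains to decide which duopolies survive, and how their members must share the proceeds. The answers in~\cite{SKN} are partial. For payoffs proportional to capacity, they consist of sufficient conditions at a general market size, and of exact conditions when the market is sufficiently large or sufficiently small. For a version of the Shapley value, they cover certain duopolies with at most four providers. However, a duopoly that breaks up under one sharing rule may hold together under another. Under perfect assessment of payoffs, the stable divisions are the solutions of a linear system with one inequality for every sub-coalition, and the question is when this exponentially large system has a solution.

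In this paper, we show that a single inequality settles the question, and we exhibit a solution whenever one exists. No assumption is made on the market size, the capacities or the sharing rule.

\subsection*{Our contributions}

$\bullet$ We prove that the equilibrium market share of a duopolist is an S-shaped function of its capacity, with its inflection at half of the total capacity (Section~\ref{sec:shape}).

\smallskip\noindent
$\bullet$ Under perfect assessment, we characterise all stable configurations by at most $2n$ inequalities. Our main result, Theorem~\ref{thm:main}, states that a duopoly admits stable payoffs exactly when the marginal contributions within its larger coalition cover that coalition's worth. A capped proportional rule is then stable (Section~\ref{sec:stable}). Companion criteria hold under imperfect assessment.

\smallskip\noindent
$\bullet$ We strengthen both limiting theorems of~\cite{SKN} (Section~\ref{sec:traffic}). The unspecified heavy traffic threshold is replaced by the asymptotically optimal value $N^2/2$. The light traffic characterisation is extended to arbitrary payoffs: under perfect assessment, the two largest members of the larger coalition must together own at least its lead in servers over the rival.

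\smallskip\noindent
$\bullet$ We show that the Shapley value can be unstable with only four providers, in a duopoly that our rule sustains at every market size (Section~\ref{sec:cases}).

\subsection*{Related Literature}

The closest work is~\cite{SKN}, along with its conference version~\cite{CDC}; the model and the notions of stability are theirs. For pooling games in which each provider keeps its own customers, see~\cite{AH,Karsten}. Two further lines of work bear on our results.

\emph{Cores of cooperative games:} In any core allocation, a player receives at most its marginal contribution, so the necessity of our criterion is standard. The same upper bounds determine the core of the $1$-convex games of Driessen~\cite{Driessen}. Bando et al.~\cite{Bando} show that the criterion is also sufficient for $3$-distant convex games, which generalise the convex games of Shapley~\cite{Shapley}, and they discuss an earlier result of this kind for games with diminishing marginal contributions. These results do not cover our games, where marginal contributions first rise and then fall as a coalition grows. Our sharing rule is a weighted form of the constrained equal awards rule for claims problems (see~\cite{AM}); what is new is its stability here.

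\emph{Convexity in loss systems:} The Erlang-B formula was studied for real capacities by Jagerman~\cite{Jagerman}, and its economies of scale were established by Smith and Whitt~\cite{SW}. Convexity properties in the number of servers or in the load appear in~\cite{JvD,Harel90,Harel11}. These concern a single system. We need the curvature of an equilibrium between two systems, along which both capacities, both loads and the common blocking probability vary together.

\section{Model and Preliminaries}

This section recalls the game of~\cite{SKN} and the results from that paper that we use.

\subsection{System model and Wardrop equilibrium}

The set of providers is $\mathcal N=\{1,\dots,n\}$, with $n\ge3$. Provider $i$ owns $N_i\ge1$ identical servers. We write $N_C=\sum_{i\in C}N_i$ and $N=N_{\mathcal N}$. Requests arrive as a Poisson process of rate $\Lambda>0$, the \emph{market size}, and time is scaled so that the mean job size is one.

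Given a partition $\P$ of $\mathcal N$, each coalition $C\in\P$ runs a loss system with $N_C$ servers. A system with $k$ servers and arrival rate $a$ has blocking probability
\[
B(k,a)=\frac{a^k/k!}{\sum_{j=0}^k a^j/j!}.
\]
The arrival rates $(\lambda^\P_C)_{C\in\P}$ form a \emph{Wardrop equilibrium}: they sum to $\Lambda$, and $B(N_C,\lambda_C^\P)$ is the same for all $C\in\P$. The worth of $C$ is $\lambda^\P_C$.

\begin{fact}[{\cite[Theorem 1]{SKN}}]\label{fact:WE}
Every partition has a unique Wardrop equilibrium, and all of its rates are positive. If two coalitions whose union is not $\mathcal N$ merge, the merged coalition receives strictly more than the sum of their previous rates.
\end{fact}

Let $v(k)$ be the equilibrium rate of a coalition with $k$ servers that faces a single rival with $N-k$ servers. Set $v(0)=0$ and $v(N)=\Lambda$, so that
\begin{equation}\label{eq:sym}
v(k)+v(N-k)=\Lambda .
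\end{equation}
The payoff per server is $\Psi(k)=v(k)/k$. By Fact~\ref{fact:WE}, a merger lowers the total rate of the remaining coalitions. It therefore lowers the common blocking probability, and with it the rate of each of them. So the worst case for a coalition $Q$ is that all outsiders unite:
\[
\ulam_Q:=\min_{\P'\ni Q}\lambda_Q^{\P'}=v(N_Q).
\]

\subsection{Blocking and stability}

A \emph{configuration} is a pair $(\P,\Phi)$, where $\Phi=(\phi_i)\in\mathbb R^n_+$ satisfies $\phi(C):=\sum_{i\in C}\phi_i=\lambda_C^\P$ for each $C\in\P$. There are two rules of restricted blocking, one with perfect assessment (RB-PA) and one with imperfect assessment (RB-IA). Under both, a union $Q$ of coalitions of $\P$ blocks if $\ulam_Q>\phi(Q)$. They differ for a split $\emptyset\ne Q\subsetneq C\in\P$.

\medskip\noindent
\textbf{RB-PA rule:} The split $Q$ blocks if $v(N_Q)>\phi(Q)$.

\medskip\noindent
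\textbf{RB-IA rule:} The split $Q$ blocks if
\begin{equation}\label{eq:IA}
v(N_Q)>\frac{N_Q}{N_C}\lambda_C^\P\qquad\text{and}\qquad \lambda_Q^{\hat\P}>\phi(Q),
\end{equation}
where $\hat\P$ is obtained from $\P$ by replacing $C$ with $Q$ and $C\setminus Q$.

\medskip
A configuration is \emph{stable} if no merger or split blocks it. We call a partition \emph{sustainable} if it is stable with at least one payoff vector. As in~\cite{SKN}, it is a \emph{stable partition} if it is stable with every payoff vector. The \emph{proportional} payoff vector gives $N_i\lambda_C^\P/N_C$ to each $i\in C\in\P$. A \emph{duopoly} is a partition into two coalitions.

\begin{fact}[{\cite[Theorems 3, 4 and 6]{SKN}}]\label{fact:duo}
Under RB-PA, every sustainable partition is a duopoly. Under RB-IA, the only other candidate is the grand coalition, which is sustainable exactly when some provider owns at least $N/2$ servers.
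\end{fact}

We write a duopoly as $\P=\{C_1,C_2\}$, with
\[
K:=N_{C_1}\ \ge\ m:=N_{C_2},\qquad d:=K-m .
\]
We call $d$ the \emph{lead} of $C_1$. Since the game is constant sum, a merger never blocks a duopoly.

\section{The Shape of the Market Share}\label{sec:shape}

We extend $v$ to all real $k\in[0,N]$ through the usual continuation of the Erlang-B formula~\cite{Jagerman},
\begin{equation}\label{eq:cont}
\frac1{B(k,a)}=\int_0^\infty\Big(1+\frac ta\Big)^k e^{-t}\,dt .
\end{equation}
The following theorem underlies all our stability criteria (proof in Appendix~\ref{app:shape}).

\begin{theorem}\label{thm:shape}
For every $N$ and $\Lambda>0$, the function $v$ is continuous and strictly increasing on $[0,N]$, and smooth on $(0,N)$. It is strictly convex on $[0,N/2]$ and strictly concave on $[N/2,N]$.
\end{theorem}

Thus a block of servers is most valuable when it changes hands between evenly matched rivals. To prove this, we track the mean number of idle servers as the blocking probability falls from one to zero. Its derivatives with respect to capacity obey a sequence of linear differential equations, and the signs obtained at each stage determine the sign at the next.

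We shall often use the theorem in the following form (proof in Appendix~\ref{app:rest}).

\begin{lemma}\label{lem:inc}
\begin{enumerate}[(i)]
\item $\Psi$ is increasing on $(0,N/2]$. It is at most $\Lambda/N$ there, and at least $\Lambda/N$ on $[N/2,N]$.
\item If $0\le x\le y$, $t\ge0$ and $x+y+t\le N$, then $v(y+t)-v(y)\ge v(x+t)-v(x)$.
\end{enumerate}
\end{lemma}

\section{Stable Configurations at Every Market Size}\label{sec:stable}

Given a duopoly, the \emph{marginal contribution} of a member $i\in C_1$ is
\[
M_i:=v(K)-v(K-N_i)=v(m+N_i)-v(m).
\]
This is the traffic that $C_1$ would lose if $i$ joined its rival. The proofs for this section and the next two are in Appendix~\ref{app:rest}.

\subsection{Stable configurations under RB-PA}

Given $\Phi$, list the members of each coalition in nondecreasing order of $\phi_i/N_i$, breaking ties arbitrarily. We call the initial segments of these two lists the \emph{least paid groups}. There are $n$ of them.

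\begin{theorem}\label{thm:test}
A configuration $(\P,\Phi)$ is stable under RB-PA if and only if $\P$ is a duopoly and
\begin{enumerate}[(a)]
\item $\phi_i\le M_i$ for every $i\in C_1$;
\item $\phi(Q)\ge v(N_Q)$ for every least paid group $Q$ with $N_Q<m$.
\end{enumerate}
\end{theorem}

So if any split blocks a duopoly, one of two simple splits does. Either the larger coalition expels an overpaid member, or the members of one coalition who earn the least per server leave together.

Summing (a) gives a necessary condition for sustainability:
\begin{equation}\label{eq:crit}
\sum_{i\in C_1}M_i\ \ge\ v(K).
\end{equation}
When~\eqref{eq:crit} holds, continuity gives a $\theta>0$ with $\sum_{i\in C_1}\min\{\theta N_i,M_i\}=v(K)$. We define the \emph{capped proportional} payoff vector $\Phi^*$ by
\[
\phi_i^*=\min\{\theta N_i,\,M_i\}\quad(i\in C_1),\qquad \phi_i^*=N_i\Psi(m)\quad(i\in C_2).
\]
Each term is monotone in $\theta$, so $\Phi^*$ does not depend on which solution $\theta$ is chosen. Our main result is that the necessary condition is also sufficient.

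\begin{theorem}\label{thm:main}
For every market size and every duopoly $\P$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\P$ is sustainable under RB-PA;
\item inequality~\eqref{eq:crit} holds;
\item $\Phi^*$ is defined, and $(\P,\Phi^*)$ is stable under RB-PA.
\end{enumerate}
In that case, $\Phi^*$ minimises $\sum_i N_i\,G(\phi_i/N_i)$ over all stable payoff vectors for $\P$, for every differentiable convex function $G$.
\end{theorem}

Together with Fact~\ref{fact:duo}, this determines all the partitions that can emerge under RB-PA. It also shows that no sharing rule sustains a duopoly that the capped proportional rule does not. The last assertion says that, among stable divisions, this rule spreads the payoff per server most evenly.

\subsection{Stable configurations under RB-IA}

The same marginal contributions govern stability under imperfect assessment.

\begin{theorem}\label{thm:IA}
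For every market size and every duopoly $\P$:
\begin{enumerate}[(i)]
\item $\P$ is sustainable under RB-IA if and only if $\max_{i\in C_1}M_i/N_i\ge\Psi(K)$;
\item $\P$ is a stable partition under RB-IA if and only if $\min_{i\in C_1}M_i/N_i\ge\Psi(K)$. This is also the exact condition for proportional payoffs to be stable under RB-PA.
\end{enumerate}
\end{theorem}

Note that~\eqref{eq:crit} asks for the capacity-weighted mean of the ratios $M_i/N_i$ to be at least $\Psi(K)$. The three criteria thus compare the payoff per server of the larger coalition with the \emph{minimum}, the \emph{mean} and the \emph{maximum} of its members' marginal contributions per server.

\section{Sustainable Duopolies: Heavy and Light Traffic}\label{sec:traffic}

\subsection{Heavy Traffic}

Theorem~8 of~\cite{SKN} shows that all duopolies are stable beyond some unspecified market size. We give an explicit value, which is asymptotically optimal even when arbitrary payoffs are allowed.

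\begin{theorem}\label{thm:heavy}
\begin{enumerate}[(i)]
\item If $\Lambda\ge N^2/2$, every duopoly is a stable partition under RB-IA, and is stable under RB-PA with proportional payoffs.
\item Fix $0<c<1/2$, and consider $N$ single-server providers with $\Lambda=cN^2$. For all large $N$, a duopoly with $m=1$ is sustainable under neither rule.
\end{enumerate}
\end{theorem}

\subsection{Light Traffic}

Let $N_{(1)}\ge N_{(2)}$ be the two largest capacities in $C_1$, with $N_{(2)}=0$ if $|C_1|=1$. Let $N_{\min}$ be the smallest capacity in $C_1$.

\begin{theorem}\label{thm:light}
Consider a duopoly with lead $d$. In each row below, if the condition holds, then the property holds at every market size. If the condition fails, then the property fails for all sufficiently small $\Lambda$.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Property & Condition\\ \hline
Sustainable under RB-PA & $N_{(1)}+N_{(2)}\ge d$\\
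Sustainable under RB-IA & $2N_{(1)}\ge d$\\
Stable partition under RB-IA & $2N_{\min}\ge d$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

The last row is due to~\cite[Theorems 5 and 9]{SKN} and is included for comparison. With proportional payoffs, a single small member is enough to destabilise a duopoly in light traffic. With suitably chosen payoffs, only the sizes of the two largest members matter.

\section{Case Studies}\label{sec:cases}

We revisit two families of examples that are examined numerically in~\cite{SKN}.

\medskip\noindent
\textbf{Comparison of sharing rules:} The Shapley payoff vector $(\phi_{s,i})$ of~\cite{SKN} divides the worth of $C_1$ by the Shapley value of the game in which $C_1$ is worth $v(K)$, and a nonempty $S\subsetneq C_1$ is worth $\lambda_S^{\{S,C_1\setminus S,C_2\}}$. It is shown there to be stable under RB-PA when $n=3$, and when $n=4$ and $|C_1|=2$. That result does not extend to all duopolies with four providers.

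\begin{proposition}\label{prop:shapley}
If $|C_1|=r\ge2$ and $i\in C_1$, then
\[
\lim_{\Lambda\to\infty}(\phi_{s,i}-M_i)=\frac{rN_i-N-K}{rN}.
\]
Hence, if $rN_{(1)}>N+K$, the Shapley payoff vector is unstable under RB-PA for all large $\Lambda$.
\end{proposition}

Take capacities $(N_1,2,2,2)$ with $N_1\ge11$, and let $C_1=\{1,2,3\}$, so that $d=N_1+2$. Under RB-PA, proportional payoffs are unstable in light traffic, since $2N_{\min}<d$. Shapley payoffs are unstable in heavy traffic, since $3N_1>2N_1+10=N+K$. In contrast, $N_{(1)}+N_{(2)}=d$, so capped proportional payoffs are stable at every market size.

\medskip\noindent
\textbf{Comparison of blocking rules:} Take capacities $(7,2,2,2,2)$ and $C_1=\{1,2,3,4\}$, so that $d=11$. This duopoly is sustainable under RB-IA at every market size. Under RB-PA, it is sustainable exactly when $3\,[v(4)-v(2)]\ge v(6)$. This fails in light traffic, because $7+2<11$, and it holds whenever $\Lambda\ge112.5$.

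\section{Conclusions and Future Work}

The S-shape of the market share reduces stability under perfect assessment to a statement about individual marginal contributions. This yields every stable configuration at every market size, together with one sharing rule that is stable whenever any rule is.

Two questions remain. First, we have not proved that our criteria, once satisfied, stay satisfied as $\Lambda$ grows. The numerical study in~\cite{SKN} suggests this for stable partitions, and it would give each duopoly a single critical market size for each criterion. Second, under RB-IA we have determined the sustainable and the stable partitions, but we have no analogue of Theorem~\ref{thm:test} for individual payoff vectors. It would also be interesting to know whether Theorem~\ref{thm:shape} holds for multi-server systems in which customers wait.

\appendix
\section{Proof of Theorem~\ref{thm:shape}}\label{app:shape}

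\textbf{Step 1: A single system at a given blocking probability.}
By~\eqref{eq:cont}, for each real $k>0$, the function $B(k,\cdot)$ increases from $0$ to $1$ with a positive derivative. For $\beta>0$, put
\[
b=e^{-\beta},\qquad \eps=1-b,\qquad \gamma=b/\eps ,
\]
and let $a=a(k,\beta)$ be the solution of $B(k,a)=b$. This function is smooth, and it decreases from $\infty$ to $0$ as $\beta$ increases. For functions of $(k,\beta)$, a prime denotes $\partial/\partial k$ and a dot denotes $\partial/\partial\beta$.

Write $R_k$ for the integral in~\eqref{eq:cont}. Differentiation gives $a\,\partial_aR_k=-k(R_k-R_{k-1})$, and integration by parts gives $kR_{k-1}=a(R_k-1)$. Together these yield the classical identity
\[
a\,\partial_a\log B=k-\eps a=:I .
\]
For integer $k$, the quantity $I$ is the mean number of idle servers. In general, $0<I<k$ and $\dot a=-a/I$. Define
\[
W=\frac kI-1=\frac{\eps a}{I},\qquad p=\frac{I'}{I},\qquad Y=\frac{W'}{W},\qquad U=-\frac{I''}{W}.
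\]
Differentiating $k=I(1+W)$ with respect to $k$ gives
\begin{equation}\label{eq:id}
kp+IWY=1 .
\end{equation}
Since $\dot\eps=b$ and $\dot a=-a/I$, we also have
\begin{equation}\label{eq:ode}
\dot I=(k-I)\Big(\frac1I-\gamma\Big)=W(1-\gamma I),\qquad
\frac{\dot W}{W}=-(1+W)\Big(\frac1I-\gamma\Big).
\end{equation}

We next record the behaviour as $\beta\downarrow0$. The function $F(k,w)=\log\int_0^\infty(1+wt)^ke^{-t}dt$ is $C^\infty$ on $(0,\infty)\times[0,\infty)$, by dominated convergence. It satisfies $F(k,0)=0$, $F_w>0$ and $F_w(k,0)=k$. So $w=1/a$, which solves $F(k,w)=\beta$, is smooth in $(k,\beta)$ up to $\beta=0$, and $w\sim\beta/k$. Since $I=wF_w$, the functions $I/\beta$ and $\beta W$ are smooth and positive up to $\beta=0$, where they equal $1$ and $k$.

It follows that, for fixed $k$, the functions $I,I',Y,Y',U,U'$ are bounded as $\beta\downarrow0$. Moreover, as $\gamma\sim1/\beta$, each of
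\begin{equation}\label{eq:damp}
\gamma W,\qquad \frac{k}{I^2}-\gamma,\qquad H:=W\Big(\frac2I-\gamma\Big)
\end{equation}
is asymptotic to $k/\beta^2$.

\medskip\noindent
\textbf{Step 2: Signs of the derivatives.}

\begin{lemma}\label{lem:comp}
Suppose $\dot X=S-DX$ on $(0,\infty)$, where $S>0$, $D$ is continuous, $D\ge1/\beta$ near $0$, and $X$ is bounded near $0$. Then $X>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
The function $X(\beta)\exp\big(\int_1^\beta D\big)$ is strictly increasing, and it tends to $0$ as $\beta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:signs}
For all $k,\beta>0$,
\[
\gamma I<1,\qquad I'>0,\qquad Y>\frac1{2k},\qquad Y'<0,\qquad U>0,\qquad U'<0 .
\]
\end{lemma}

\begin{proof}
Fix $k$. We apply Lemma~\ref{lem:comp} six times. Each time, $D$ is one of the functions in~\eqref{eq:damp} and $X$ is bounded near $0$ by Step~1, so only the sign of $S$ needs checking.

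(a) Let $X=1/\gamma-I=e^\beta-1-I$. By~\eqref{eq:ode}, $\dot X=e^\beta-\gamma WX$. Hence $\gamma I<1$, and in particular $H>0$.

(b) Differentiating the first equation of~\eqref{eq:ode} with respect to $k$ gives
\begin{equation}\label{eq:Ip}
\dot I'=\Big(\frac1I-\gamma\Big)-\Big(\frac k{I^2}-\gamma\Big)I' .
\end{equation}
The first term is positive by (a). Hence $I'>0$ and $p>0$.

(c) Differentiate the second equation of~\eqref{eq:ode} with respect to $k$. By~\eqref{eq:id}, $(1+W)p=1/I-WY$, so
\begin{equation}\label{eq:Y}
\dot Y=-WY\Big(\frac1I-\gamma\Big)+\frac{(1+W)p}{I}=\frac1{I^2}-HY .
\end{equation}
For $X=Y-1/(2k)$, this gives
\[
S=\frac1{I^2}-\frac H{2k}>\frac1{I^2}-\frac W{kI}=\frac1{kI}>0 .
\]
Hence $Y>1/(2k)$.

(d) We have $H'=HY-2Wp/I$. Differentiating~\eqref{eq:Y} and using~\eqref{eq:id}, we find that $X=-Y'$ satisfies
\[
\dot X=\frac{2p}{I^2}(1-IWY)+HY^2-HX=\frac{2kp^2}{I^2}+HY^2-HX .
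\]
Hence $Y'<0$.

(e) Differentiating~\eqref{eq:Ip} and using~\eqref{eq:id},
\[
\dot I''=-\frac{2I'}{I^2}(1-kp)-\Big(\frac k{I^2}-\gamma\Big)I''=-2pWY-\Big(\frac k{I^2}-\gamma\Big)I'' .
\]
By~\eqref{eq:ode}, $\dot W/W=-k/I^2+\gamma+\gamma W$. Therefore
\begin{equation}\label{eq:U}
\dot U=2pY-\gamma WU .
\end{equation}
Hence $U>0$, that is, $I''<0$.

(f) By (e), $p'=I''/I-p^2<0$. Together with (b)--(d), this gives $(pY)'<0$. Differentiating~\eqref{eq:U}, we find that $X=-U'$ satisfies
\[
\dot X=-2(pY)'+\gamma WYU-\gamma WX .
\]
Hence $U'<0$.
\end{proof}

In particular, at fixed $\beta$, the function $I$ is strictly increasing and strictly concave in $k$, and $W$ is strictly increasing. Let $\eta=I/k=1/(1+W)$, which is then strictly decreasing in $k$. Identity~\eqref{eq:id} can be written as
\begin{equation}\label{eq:eta}
I'=\eta-\frac{I^2WY}{k},\qquad\text{so that}\qquad I'<\eta<1 .
\end{equation}
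From $\eps a=k-I$ and $\dot a=-a/I$, the partial derivatives of $a$ are given by
\begin{equation}\label{eq:partials}
\eps a'=1-I',\qquad \eps a''=WU,\qquad \eps\dot a=-W,\qquad \eps\dot a'=-WY,\qquad \eps\ddot a=WZ,
\end{equation}
where
\[
Z:=-\partial_\beta\log\frac W\eps=(1+W)\Big(\frac1I-\gamma\Big)+\gamma=\frac k{I^2}-\gamma W .
\]
The last two expressions show that $0<Z<k/I^2$.

\medskip\noindent
\textbf{Step 3: Two competing systems.}
For $x\in(0,N)$, let $\beta(x)$ be the unique solution of
\[
a(x,\beta)+a(N-x,\beta)=\Lambda .
\]
It is smooth by the implicit function theorem, and
\begin{equation}\label{eq:two}
v(x)=a(x,\beta(x)),\qquad \Lambda-v(x)=a(N-x,\beta(x)).
\end{equation}
Now fix $x<N/2$ and put $y=N-x$. Subscripts $1$ and $2$ denote evaluation at $(x,\beta(x))$ and $(y,\beta(x))$, respectively. Differentiating~\eqref{eq:two} once and using~\eqref{eq:partials} gives
\[
\beta'(x)=-\tau,\qquad \tau:=\frac{I_1'-I_2'}{W_1+W_2}>0,\qquad \eps\,v'(x)=1-I_1'+W_1\tau>0 .
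\]
Differentiating~\eqref{eq:two} twice gives
\begin{align*}
\eps\,v''(x)&=W_1\big(U_1+2\tau Y_1+\tau^2Z_1-\beta''(x)\big),\\
-\eps\,v''(x)&=W_2\big(U_2-2\tau Y_2+\tau^2Z_2-\beta''(x)\big).
\end{align*}
Eliminating $\beta''(x)$, we obtain
\begin{equation}\label{eq:vpp}
\eps\Big(\frac1{W_1}+\frac1{W_2}\Big)v''(x)=(U_1-U_2)+\tau^2Z_1+\tau\,(2Y_1+2Y_2-\tau Z_2).
\end{equation}
The first term is positive by Lemma~\ref{lem:signs}, and the second is positive since $Z>0$. For the third, we use $Z_2<y/I_2^2$ and then~\eqref{eq:eta}:
\[
\tau Z_2<\frac{y\,(I_1'-I_2')}{W_2I_2^2}<\frac{y\,(\eta_1-\eta_2)}{W_2I_2^2}+Y_2 .
\]
Moreover, $\eta_1-\eta_2=\eta_1\eta_2(W_2-W_1)<\eta_1\eta_2W_2$. Since $I_1<I_2$ and $Y_1>1/(2x)$,
\[
\frac{y\,(\eta_1-\eta_2)}{W_2I_2^2}<\frac{y\,\eta_1\eta_2}{I_2^2}=\frac{I_1}{x\,I_2}<\frac1x<2Y_1 .
\]
So the third term of~\eqref{eq:vpp} is positive as well, and $v''>0$ on $(0,N/2)$.

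Finally, $v(x)/x=(1-\eta_1)/\eps<(1-\eta_2)/\eps=v(y)/y$. This gives $0<v(x)<x\Lambda/N$, so $v$ is continuous at $0$. The assertions on $[N/2,N]$ follow from~\eqref{eq:sym}. \qed

\section{Rest of the proofs}\label{app:rest}

\begin{proof}[Proof of Lemma~\ref{lem:inc}]
(i) On $[0,N/2]$, the function $v$ is convex, with $v(0)=0$ and $v(N/2)=\Lambda/2$. This gives the claims on $(0,N/2]$, and the remaining claim follows from~\eqref{eq:sym}.

(ii) The derivative $v'$ is symmetric about $N/2$ and increasing on $(0,N/2]$. If $0<z\le(N-t)/2$, then $z+t$ is at least as close to $N/2$ as $z$ is, so $v'(z+t)\ge v'(z)$. Thus $z\mapsto v(z+t)-v(z)$ is nondecreasing on $[0,(N-t)/2]$. By~\eqref{eq:sym}, it is also invariant under $z\mapsto N-t-z$. The hypothesis says that $y\in[x,N-t-x]$, and the claim follows.
\end{proof}

For a given duopoly, define
\[
f(t):=v(K)-v(K-t)=v(m+t)-v(m),\qquad 0\le t\le K,
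\]
so that $M_i=f(N_i)$. The next lemma handles large and small splits of $C_1$, respectively.

\begin{lemma}\label{lem:split}
\begin{enumerate}[(i)]
\item Suppose $\phi(C_1)=v(K)$ and $\phi_i\le M_i$ for all $i\in C_1$. Then $\phi(Q)\ge v(N_Q)$ for every $Q\subseteq C_1$ with $N_Q\ge m$.
\item If $i\in C_1$ and $N_i\le m$, then $M_i\ge N_i\Psi(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s,t\ge0$ with $s+t\le d=N-2m$. Lemma~\ref{lem:inc}(ii), with $x=m$ and $y=m+s$, gives $f(s+t)-f(s)\ge f(t)$. So $f$ is superadditive on $[0,d]$. The set $T=C_1\setminus Q$ has $N_T\le d$, and hence
\[
\phi(T)\le\sum_{i\in T}f(N_i)\le f(N_T)=v(K)-v(N_Q).
\]
Subtracting this from $\phi(C_1)=v(K)$ proves the claim.

(ii) Apply Lemma~\ref{lem:inc}(ii) with $x=m-N_i$, $y=m$ and $t=N_i$, and then Lemma~\ref{lem:inc}(i). This gives $M_i\ge v(m)-v(m-N_i)\ge N_i\Psi(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
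Suppose the configuration is stable. Then $\P$ is a duopoly by Fact~\ref{fact:duo}, and $\phi(Q)\ge v(N_Q)$ for every subset $Q$ of either coalition. This includes (b), and the choice $Q=C_1\setminus\{i\}$ gives (a).

Conversely, assume (a) and (b). By Lemma~\ref{lem:split}(i), we have $\phi(Q)\ge v(N_Q)$ for every subset $Q$ of either coalition with $N_Q\ge m$; the only such subset of $C_2$ is $C_2$ itself. It remains to treat subsets with $N_Q<m$.

Let $\bar v(q)=v(q)$ for $q\le m$, and $\bar v(q)=v(m)+v'(m)(q-m)$ for $q>m$. By Theorem~\ref{thm:shape}, $\bar v$ is convex. Also $\bar v\le v$ on $[0,K]$, because $v'\ge v'(m)$ on $[m,N-m]$.

Fix $C\in\P$, let $Q_1\subset Q_2\subset\dots\subset C$ be its least paid groups, and put $Q_0=\emptyset$. Let $L$ be the piecewise linear function through the points $(N_{Q_j},\phi(Q_j))$. At each of these points $L\ge v\ge\bar v$, by (b) and the case already treated. Between them, $L$ is affine and $\bar v$ is convex. So $L\ge\bar v$ on $[0,N_C]$.

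Now assign the price $\phi_i/N_i$ to each server of provider $i$. For integer $q$, the value $L(q)$ is the total price of the $q$ cheapest servers in $C$. Thus every $Q\subseteq C$ with $N_Q<m$ satisfies
\[
\phi(Q)\ge L(N_Q)\ge\bar v(N_Q)=v(N_Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (i), and (i) implies (ii) by summing condition (a) of Theorem~\ref{thm:test}.

Assume (ii). The vector $\Phi^*$ is nonnegative, has the correct total on each coalition, and satisfies (a) by construction. Since $\theta K\ge\phi^*(C_1)=v(K)$, Lemma~\ref{lem:inc}(i) gives $\theta\ge\Psi(K)\ge\Psi(m)$. Together with Lemma~\ref{lem:split}(ii), this shows that $\phi_i^*\ge N_i\Psi(m)$ for every provider with $N_i\le m$. So every group $Q$ with $N_Q<m$ satisfies
\[
\phi^*(Q)\ge N_Q\Psi(m)\ge v(N_Q).
\]
This gives (b), and (iii) follows from Theorem~\ref{thm:test}.

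For the last assertion, let $\Phi$ be any stable payoff vector. For $i\in C_1$, either $\phi_i^*/N_i=\theta$, or else $\phi_i^*/N_i<\theta$ and $\phi_i\le M_i=\phi_i^*$. In both cases,
\[
N_iG(\phi_i/N_i)-N_iG(\phi_i^*/N_i)\ge G'(\phi_i^*/N_i)(\phi_i-\phi_i^*)\ge G'(\theta)(\phi_i-\phi_i^*).
\]
The right side sums to zero over $C_1$. The same argument applies to $C_2$, with $\Psi(m)$ in place of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IA}]
By Lemma~\ref{lem:inc}(i), no split of $C_2$ satisfies the first inequality in~\eqref{eq:IA}. Put $h(t)=f(t)-t\Psi(K)$. A split $Q=C_1\setminus T$ satisfies that inequality exactly when $h(N_T)<0$. We claim that
\begin{equation}\label{eq:down}
h(t)<0\quad\Longrightarrow\quad t<d/2\ \text{ and }\ h(s)<0\text{ for all }s\in(0,t].
\end{equation}
Indeed, if $t\ge d/2$, then $K-t\le N/2$. Lemma~\ref{lem:inc}(i) then gives $v(K-t)\le(K-t)\Psi(K)$, that is, $h(t)\ge0$. On $[0,d/2]$, the function $h$ is convex with $h(0)=0$. This proves~\eqref{eq:down}.

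(i) Suppose $h(N_i)\ge0$ for some $i\in C_1$. By~\eqref{eq:down}, every split satisfying the first inequality in~\eqref{eq:IA} contains $i$. Give the entire worth $v(K)$ to $i$, and divide the worth of $C_2$ arbitrarily. Fact~\ref{fact:WE} gives $\lambda_Q^{\hat\P}<v(K)=\phi(Q)$ for every such split, so none of them blocks.

Suppose instead that $h(N_i)<0$ for all $i\in C_1$. Then $|C_1|\ge2$, since $h(K)=0$. For any payoff vector, some $i\in C_1$ has $\phi_i\ge N_i\Psi(K)>M_i$. The split $Q=C_1\setminus\{i\}$ satisfies the first inequality in~\eqref{eq:IA}, and also $\lambda_Q^{\hat\P}\ge v(N_Q)>\phi(Q)$. So it blocks.

(ii) If $h(N_i)\ge0$ for all $i\in C_1$, then by~\eqref{eq:down} no split satisfies the first inequality in~\eqref{eq:IA}. Hence $\P$ is a stable partition. That inequality is also the condition for a split to block proportional payoffs under RB-PA, so these are stable. If instead $h(N_i)<0$ for some $i\in C_1$, then $C_1\setminus\{i\}$ is nonempty and blocks proportional payoffs under both rules.
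\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
In the notation of Appendix~\ref{app:shape}, put $g(k)=I(k,\beta)/\eps$, so that $a(k,\beta)=k/\eps-g(k)$. Solving $B(k,a)=b$ for $k=1$ and $k=2$ gives
\[
g(1)=1,\qquad g(2)=1+\frac{\eps}{1+\sqrt{1-\eps^2}}\in\Big[1+\frac\eps2,\ \frac2{2-\eps}\Big].
\]
By Lemma~\ref{lem:signs}, $g$ is increasing in $k$, and
\begin{equation}\label{eq:g}
1\le g(k)<\frac1{1-\eps}\qquad(k\ge1).
\end{equation}
At the equilibrium of any partition $\P$, we have $\Lambda=N/\eps-\sum_{C\in\P}g(N_C)$, and so $\eps<N/\Lambda$. For two systems with $K$ and $m=N-K$ servers, the same identity gives
\begin{equation}\label{eq:Psi}
N\Psi(K)-\Lambda=g(m)-\frac mK\,g(K),
\end{equation}
where $g$ is evaluated at their equilibrium.

(i) By Theorem~\ref{thm:IA}(ii) and~\eqref{eq:down}, it suffices to show that $h(1)\ge0$ for every duopoly. Suppose not. Then $K-1>N/2$, which forces $N\ge5$, and $\Psi(K)<\Psi(K-1)$.

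The last inequality is equivalent to $v(K)-v(K-1)<\Psi(K)$. By concavity, $v(K+1)-v(K)<\Psi(K)$, that is, $\Psi(K+1)<\Psi(K)$. Repeating this step as needed, we obtain $\Psi(N-1)<\Psi(N-2)$.

However, $\eps<2/N$ at both of the equilibria concerned. By~\eqref{eq:g}, \eqref{eq:Psi} and $g(N-2)\ge g(2)$,
\begin{align*}
N\Psi(N-1)-\Lambda&>1-\frac{N}{(N-1)(N-2)}=\frac{N^2-4N+2}{(N-1)(N-2)},\\
N\Psi(N-2)-\Lambda&\le g(2)\,\frac{N-4}{N-2}<\frac{N^2-4N}{(N-1)(N-2)} .
\end{align*}
This is a contradiction.

(ii) Here $\eps<1/(cN)$, so $g\to1$ by~\eqref{eq:g}, and hence $\eps\sim1/(cN)$ as $N\to\infty$. By~\eqref{eq:Psi},
\begin{align*}
N\Psi(N-1)-\Lambda&\le1-\frac1{N-1},\\
N\Psi(N-2)-\Lambda&\ge1+\frac\eps2-\frac{2}{(1-\eps)(N-2)}=1+\frac{1/(2c)-2+o(1)}{N}.
\end{align*}
Since $1/(2c)-2>-1$, we have $\Psi(N-2)>\Psi(N-1)$ for large $N$. Thus $M_i<\Psi(K)$ for every member of $C_1$. Theorems~\ref{thm:main} and~\ref{thm:IA}(i) now give the result.
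\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Let $k$ be an integer with $1\le k\le N/2$. As $\Lambda\to0$, equality of the blocking probabilities gives $v(k)^k/k!\sim v(N-k)^{N-k}/(N-k)!$, as in~\cite{SKN}. Since $\Lambda/2\le v(N-k)\le\Lambda$, the value $v(k)$ is of exact order $\Lambda^{(N-k)/k}$. For $k\ge N/2$, it is of exact order $\Lambda$. Consequently, for integers $j<k$ with $j<N/2$,
\begin{equation}\label{eq:light}
v(j)=o(v(k))\qquad\text{as }\Lambda\to0 .
\end{equation}

\textit{First row.} If $|C_1|=1$, then both the condition and~\eqref{eq:crit} hold. Otherwise, label the two largest members of $C_1$ as $1$ and $2$, with $N_1\ge N_2$, and put $q=K-N_1-N_2$. The condition reads $q\le m$. Since $M_1=v(K)-v(q+N_2)$, inequality~\eqref{eq:crit} is equivalent to
\begin{equation}\label{eq:crit2}
\sum_{i\in C_1\setminus\{1\}}M_i\ \ge\ v(q+N_2).
\end{equation}

Suppose $q\le m$. Lemma~\ref{lem:inc}(ii), with $x=q$, $y=m$ and $t=N_2$, gives $M_2\ge v(q+N_2)-v(q)$. Each member of $C_1\setminus\{1,2\}$ has at most $m$ servers. By Lemma~\ref{lem:split}(ii), these members contribute at least $q\Psi(m)\ge v(q)$ in total. So~\eqref{eq:crit2} holds for every $\Lambda$.

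Suppose $q>m$. Then $m+N_2<q+N_2$, and $2(m+N_2)<m+q+N_1+N_2=N$. Each term on the left of~\eqref{eq:crit2} is at most $v(m+N_2)$, which is $o(v(q+N_2))$ by~\eqref{eq:light}. So~\eqref{eq:crit2} fails for small $\Lambda$. In both cases, Theorem~\ref{thm:main} completes the argument.

\textit{Second and third rows.} If $2N_i\ge d$, then $M_i/N_i\ge\Psi(K)$ for every $\Lambda$, by~\eqref{eq:down}. If $2N_i<d$, then $m+N_i<N/2$, so $M_i\le v(m+N_i)=o(\Lambda)$, whereas $\Psi(K)\ge\Lambda/N$. In that case $M_i/N_i<\Psi(K)$ for small $\Lambda$. Now apply Theorem~\ref{thm:IA}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shapley}]
As $\Lambda\to\infty$, we have $\eps\to0$, and $g\to1$ by~\eqref{eq:g}. So for every partition $\P'$ and every $S\in\P'$,
\[
\lambda_S^{\P'}=\frac{N_S}{N}\big(\Lambda+|\P'|\big)-1+o(1).
\]
In particular, $M_i=N_i(\Lambda+2)/N+o(1)$.

Up to $o(1)$, the game that defines the Shapley payoffs is the sum of two games. The first is the additive game $S\mapsto N_S(\Lambda+3)/N$. The second is symmetric, and equals $-1$ on nonempty proper subsets of $C_1$ and $-1-K/N$ on $C_1$. By linearity, symmetry and efficiency of the Shapley value,
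\[
\phi_{s,i}=\frac{N_i(\Lambda+3)}{N}-\frac{N+K}{rN}+o(1).
\]
This gives the stated limit. When the limit is positive, condition (a) of Theorem~\ref{thm:test} fails for all large $\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} Anily, S. and Haviv, M. (2010) Cooperation in service systems. \emph{Operations Research} 58(3), 660--673.

\bibitem{AM} Aumann, R.J. and Maschler, M. (1985) Game theoretic analysis of a bankruptcy problem from the Talmud. \emph{Journal of Economic Theory} 36(2), 195--213.

\bibitem{Bando} Bando, K., Hirai, T., Imamura, K. and Mizutani, R. (2026) Cores of 3-distant convex games. arXiv:2611.07572.

\bibitem{Driessen} Driessen, T.S.H. (1988) \emph{Cooperative Games, Solutions and Applications}. Kluwer.

\bibitem{Harel90} Harel, A. (1990) Convexity properties of the Erlang loss formula. \emph{Operations Research} 38(3), 499--505.

\bibitem{Harel11} Harel, A. (2011) Convexity results for the Erlang delay and loss formulae when the server utilization is held constant. \emph{Operations Research} 59(6), 1420--1426.

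\bibitem{Jagerman} Jagerman, D.L. (1974) Some properties of the Erlang loss function. \emph{Bell System Technical Journal} 53(3), 525--551.

\bibitem{JvD} Jagers, A.A. and van Doorn, E.A. (1986) On the continued Erlang loss function. \emph{Operations Research Letters} 5(1), 43--46.

\bibitem{Karsten} Karsten, F., Slikker, M. and van Houtum, G.J. (2015) Resource pooling and cost allocation among independent service providers. \emph{Operations Research} 63(2), 476--488.

\bibitem{Shapley} Shapley, L.S. (1971) Cores of convex games. \emph{International Journal of Game Theory} 1, 11--26.

\bibitem{CDC} Singhal, S., Kavitha, V. and Nair, J. (2021) Coalition formation in constant sum queueing games. \emph{60th IEEE Conference on Decision and Control}, 3812--3817. arXiv:2109.12840.

\bibitem{SKN} Singhal, S., Kavitha, V. and Nair, J. (2023) On the ubiquity of duopolies in constant sum congestion games. arXiv:2304.12902.

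\bibitem{SW} Smith, D.R. and Whitt, W. (1981) Resource sharing for efficiency in traffic systems. \emph{Bell System Technical Journal} 60(1), 39--55.

\end{thebibliography}

\end{document}
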